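\documentclass[twocolumn,prb,amsmath,amssymb,floatfix]{revtex4-1}

\begin{document}

\title{Rigorous bounds on the percolation threshold of dense hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree ansatz predicts that the critical connectivity distance $\delta_c$ of hard spheres of diameter $D$ is inversely proportional to the pressure $P$ when $\delta_c/D$ is small. We derive bounds on $\delta_c$ that use no closure relation and no assumption about loops. For every infinite-volume equilibrium state in dimension $d\geq2$ we prove that $\delta_c/D\geq c\,(1+\beta PD^d)^{-4(d-1)}$, whereas the existing rigorous estimates decay exponentially with $P$. For the face-centered cubic crystal of number density $\rho$, with the close-packing limit taken before the limit of large size, we prove the inverse-pressure law itself up to explicit constants: $0.022\leq(\beta P/\rho)\,\delta_c/D\leq1.23$. The law holds there although the clustering coefficient at the threshold does not vanish.
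\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A dispersion of conducting particles in an insulating host starts to conduct when the particles that are close enough to exchange charge join into a macroscopic cluster.\cite{Torquato2002} The basic model of this transition is an equilibrium system of hard spheres of diameter $D$, two of which count as connected if the gap between their surfaces is at most $\delta$. The critical distance $\delta_c$ has been measured in simulations,\cite{Heyes2006,Miller2009} and it can be estimated from connectedness integral equations\cite{DeSimone1986} or from the more recent nearest-neighbor and branching schemes.\cite{Coupette2021,Coupette2022}

For thin shells, Grimaldi\cite{Grimaldi2017} treated the connectivity network as a tree and approximated the triplet distribution function to obtain
\begin{equation}
\label{tree}
\frac{\delta_c}{D}\simeq\frac{1}{12I\phi\,g^{(2)}(D)}=\frac{1}{3I(\beta P/\rho-1)},\qquad I\simeq\frac85 .
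\end{equation}
Here $\phi$ is the volume fraction, $\rho$ the number density, $\beta$ the inverse temperature, $P$ the pressure, and $g^{(2)}(D)$ the contact value of the pair distribution function. The second form follows from the virial theorem. The error of Eq.~\eqref{tree} is not controlled. Loops become rare as $\delta/D\to0$ at fixed density, but along the percolation line $\delta_c/D$ can be made small only by compressing the system, which makes near contacts more frequent.

Rigorous results are far from Eq.~\eqref{tree}. Percolation is known to be absent at low activity $z$.\cite{Murmann1975,Pechersky2009,Stucki2013} The proofs compare the system with an ideal gas of density $z$, and for a hard core this comparison gives $\delta_c/D\geq c/(zD^d)$ at large $z$ in $d$ dimensions. This is the best lower bound known to us at high density, and it is exponentially small in the pressure. In the other direction, percolation occurs at high activity for thick shells.\cite{Aristoff2014,Stucki2013} For hard disks Magazinov\cite{Magazinov2018} proved it for every fixed $\delta>0$, following a question of Bowen \emph{et al.},\cite{Bowen2006} but without determining how $\delta_c$ depends on the pressure.

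In this article we obtain two results. The first, Eq.~\eqref{main1}, replaces the exponential bound by a power of the pressure. It holds at all densities and in every Gibbs state, whether fluid or solid. The second, Eq.~\eqref{main2}, proves the scaling of Eq.~\eqref{tree} from above and from below for the crystal in the limit $\delta_c/D\to0$, with constants that do not depend on the number of spheres.

\section{Near contacts of hard spheres}
\label{sec:contacts}

We work in dimension $d\geq2$, and in this section and the next we set $D=1$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from one formula to another. Numbered constants stay fixed. We also write
\begin{equation}
\Lambda=1+\ln(1+z).
\end{equation}

For a bounded region $U$, we assign to a set $\mathcal A$ of finite configurations in $U$ the weight
\begin{equation}
\label{weight}
W(\mathcal A)=\sum_{k\geq0}\frac{z^k}{k!}\int_{U^k}d\mathbf x_1\cdots d\mathbf x_k\,
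\mathbf 1_{\mathcal A}(\{\mathbf x_1,\ldots,\mathbf x_k\}).
\end{equation}
Fix any packing outside $U$ as a boundary condition, and call a configuration admissible if no two spheres overlap, the outer ones included. The grand partition function $\Xi$ is the weight of all admissible configurations, and a set $\mathcal A$ of them has probability $\Pr_U(\mathcal A)=W(\mathcal A)/\Xi$. A Gibbs state is a law on infinite packings whose conditional distribution in each $U$, given the outside, is $\Pr_U$.

We call a center $\eta$-tight if another center lies within distance $1+\eta$ of it. Let $n(\eta,r)$ be the number of $\eta$-tight centers in $B_r$, the open ball of radius $r$ about the origin. Our basic estimate relates the values of $n$ at two gap scales.

\emph{There is a constant $C_1\geq1$ with the following property. Let $L\geq16$, $U=B_{3dL}$, $0<r\leq(3d-3)L$, and $0<\eta\leq1$, and put
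\begin{equation}
\eta'=\frac{\eta}{C_1L},\qquad \ell=\Lambda+\ln\frac{L}{\eta}.
\end{equation}
If $M\geq\max(L,\eta L^d)$ and $M'\geq C_1\ell M/L$, then for every boundary condition
\begin{equation}
\label{step}
\Pr\nolimits_U\big[n(\eta,r+L)\leq M,\ n(\eta',r)>M'\big]\leq e^{-M'/C_1}.
\end{equation}}

The proof is given in Appendix~\ref{appa}, and its idea is as follows. If we allow the spheres in $B_r$ to overlap by about $\eta/L$, each $\eta'$-tight sphere gains a large factor of phase space. The overlaps can then be removed by dilating a ball that contains them, provided that we first delete the $\eta$-tight spheres at its surface. For a well-chosen radius there are only about $M/L$ of these, and each costs a factor $e^{C\ell}$. The gain cannot exceed this cost, which limits the number of $\eta'$-tight spheres.

We now apply Eq.~\eqref{step} $J=2(d-1)$ times in succession, in the manner of a De Giorgi iteration. Let $C_0\geq1$ be such that $U$ never holds more than $C_0L^d$ centers, and define $\epsilon<1$ by $C_0\epsilon^J=1/8$. For $j=0,\ldots,J$ we set
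\begin{gather}
r_j=(3d-2-j)L,\qquad \eta_j=(C_1L)^{-j},\nonumber\\
M_j=C_0L^d\big(\epsilon/\sqrt L\,\big)^j .
\end{gather}
The bound $n(\eta_0,r_0)\leq M_0$ always holds, while $r_J=dL$ and $M_J=L/8$. We choose
\begin{equation}
\label{L}
L=A\Lambda^2,
\end{equation}
where $A\geq64$ is a large constant depending only on $d$.

At each step $\ell\leq C(\Lambda+\ln L)\leq C\Lambda\ln A$. Hence $\epsilon\sqrt L\geq C_1\ell$ when $A$ is large, and this is the condition $M_{j+1}\geq C_1\ell M_j/L$. It also implies $\epsilon/\sqrt L\geq1/L$, so that $M_j\geq\eta_jL^d$. Finally, $M_j\geq M_J\sqrt L\geq L$ for $j<J$. We may therefore use Eq.~\eqref{step} with $(\eta,r,M,M')=(\eta_j,r_{j+1},M_j,M_{j+1})$.

If $n(\eta_J,r_J)>M_J$, there is a first index at which the inequality $n(\eta_j,r_j)\leq M_j$ fails. Summing over this index gives
\begin{equation}
\label{few}
\Pr\nolimits_U\big[n(\eta_J,dL)>L/8\big]\leq p\equiv Je^{-L/(8C_1)}
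\end{equation}
for every boundary condition. Thus a ball of radius $dL$ very rarely contains enough near contacts to form even one chain of length comparable to $L$.

\section{Percolation at arbitrary density}
\label{sec:all}

To pass from Eq.~\eqref{few} to the infinite system, we tile space with cubes of side $L$, one of them centered at the origin. We call a cube bad if the ball of radius $dL$ about its center contains more than $L/8$ centers that are $\eta_J$-tight. This event is determined inside the concentric ball of radius $3dL$. By Eq.~\eqref{few}, in any Gibbs state its conditional probability given the outside of that ball is at most $p$. Successive conditioning shows that $m$ cubes with disjoint such balls are all bad with probability at most $p^m$.

Let $\delta\leq\eta_J$, and suppose that a chain of connected spheres leads from $B_1$ to a distance $R\geq2L$ from the origin. Its steps have length at most $2$, so each of its centers has at least $L/4$ centers of the chain within distance $L/2$. Every cube that contains a center of the chain is therefore bad.

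These cubes include a self-avoiding sequence of $k=\lceil R/(\sqrt d\,L)\rceil$ touching cubes that starts at the origin. There are at most $3^{dk}$ such sequences, and each contains at least $k/C_2$ cubes with disjoint balls, for a constant $C_2$. When $A$ is large, we thus find
\begin{equation}
\label{decay}
\Pr\big[B_1\text{ is connected to distance }R\big]\leq\big(3^dp^{1/C_2}\big)^k\leq e^{-cR}.
\end{equation}
The same holds about any other point, so all clusters are almost surely finite. By Eq.~\eqref{L}, $\eta_J=c\Lambda^{-4(d-1)}$.

It remains to express $\Lambda$ through the pressure. Allow at most one center in each unit cube of an array of period $2$, and none elsewhere. All these configurations are admissible, so $\beta P\geq2^{-d}\ln(1+z)$. Restoring $D$, we have proved our first result.

\emph{For every $d\geq2$, every activity, and every Gibbs state, the threshold satisfies
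\begin{equation}
\label{main1}
\frac{\delta_c}{D}\geq\frac{c}{[1+\ln(1+zD^d)]^{4(d-1)}}\geq\frac{c'}{(1+\beta PD^d)^{4(d-1)}},
\end{equation}
with $c,c'>0$ depending only on $d$. Below this bound the connectivity decays exponentially, as in Eq.~\eqref{decay}.}

The bound can also be written in terms of the density, by a free-volume estimate of the kind used by Fisher.\cite{Fisher1965} Let $\mu=\ln z\geq2$. Dilate a densest packing, of number density $\rho_{\max}$, by $1+1/\mu$, and let each center range over a ball of radius $1/(2\mu)$. This gives $\beta P\geq\rho_{\max}\mu-C\ln\mu$.

The thermodynamic density $\rho$ is a slope of the convex function $\beta P(\mu)$, so it is at least the slope of the chord from $0$ to $\mu$. Therefore $\xi\equiv1-\rho/\rho_{\max}\leq C\mu^{-1}\ln\mu$, and $\Lambda\leq C\xi^{-1}\ln(e/\xi)$. The last inequality is trivial for $\mu<2$. In three dimensions Eq.~\eqref{main1} then gives, at all densities below close packing,
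\begin{equation}
\frac{\delta_c}{D}\geq c\left[\frac{\xi}{\ln(e/\xi)}\right]^8 .
\end{equation}

The scale of Eq.~\eqref{tree} appears already in the first step of the iteration. For small $\delta$, take $\eta=1$, $r=L=1/(C_1\delta)$, and $M=C_0L^d$ in Eq.~\eqref{step}. The mean number of $\delta$-tight centers per unit volume is then at most $C\delta[\Lambda+\ln(1/\delta)]$. At high pressure, the connected spheres can thus make up a fixed fraction of the system only if $\delta$ is at least of order $1/(\beta P)$. The remaining steps serve to exclude infinite clusters of very low density.

\section{Percolation near close packing}
\label{sec:close}

We now turn to the regime in which $\delta_c/D$ actually tends to zero. Consider $N$ spheres of diameter $a$ that form a jammed packing in a periodic box. Let $\mathbf n_{ij}$ be the unit vector from $i$ to $j$ for each contact $b=\{i,j\}$. By jammed we mean that only uniform translations satisfy $\mathbf n_{ij}\cdot(\mathbf u_j-\mathbf u_i)\geq0$ at all contacts.

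We reduce the diameter to $D=a-s$, write the displacements as $s\mathbf u_i$, and set $\delta=\gamma s$. As $s\to0$, the gap at contact $b$, in units of $s$, becomes
\begin{equation}
\label{gap}
h_b(u)=1+\mathbf n_{ij}\cdot(\mathbf u_j-\mathbf u_i),
\end{equation}
and $u$ becomes uniformly distributed on the polytope where all $h_b\geq0$. This is the limit of Salsburg and Wood,\cite{Salsburg1962,Stillinger1969} recalled in Appendix~\ref{appb}. With one sphere held fixed, the polytope has dimension $\nu=d(N-1)$. All probabilities in this section refer to this limit, in which only contacts can be connections. We call $b$ open if $h_b\leq\gamma$, and closed otherwise.

For arbitrary real numbers $\alpha_b$, let $K(\alpha)$ be the bounded polytope on which $h_b\geq\alpha_b$ for all $b$, and let $V(\alpha)$ be its volume. Since
$(1-\theta)K(\alpha)+\theta K(\alpha')\subset K((1-\theta)\alpha+\theta\alpha')$ for $0\leq\theta\leq1$, the Brunn--Minkowski inequality\cite{Gardner2002} shows that $\ln V$ is concave. It is finite near $\alpha=0$, so it has a supporting plane there:
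\begin{equation}
\label{BM}
V(\alpha)\leq V(0)\exp\Big(-\sum_bf_b\alpha_b\Big)\qquad\text{for all }\alpha .
\end{equation}
We have $f_b\geq0$ because $V$ is nonincreasing. We also have $\sum_bf_b=\nu$, because $V=(1-t)^\nu V(0)$ when all $\alpha_b$ equal $t<1$. Physically, $f_b$ is the probability density of the gap at contact, that is, the mean collisional force in units of $1/(\beta s)$.\cite{Donev2005}

Equation~\eqref{BM} controls both closed and open contacts. For any set $S$ of contacts, taking $\alpha_b=\gamma$ on $S$ and $\alpha_b=0$ elsewhere gives
\begin{equation}
\label{closed}
\Pr[\text{all of }S\text{ is closed}]\leq\exp\Big(-\gamma\sum_{b\in S}f_b\Big).
\end{equation}
This cannot be improved in general. An isostatic packing, with $\nu+1$ contacts, has a simplex for its polytope, and the left-hand side is exactly $(1-\gamma\sum_{b\in S}f_b/\nu)_+^\nu$, where $x_+=\max(x,0)$. For large $\nu$ this reproduces the known exponential gap statistics of such packings.\cite{Donev2005,Brito2006}

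Next, let $v_0,\ldots,v_k$ be a self-avoiding path in the contact network, and let $A_k\subset K(0)$ be the set on which all its contacts are open. We hold $v_0$ fixed and denote by $\mathbf m_i$ the unit vector from $v_{i-1}$ to $v_i$. For $0\leq t_i\leq T_i$, let $w(t)$ be the displacement that moves each $v_i$ by $t_i\mathbf m_i$, with $i=1,\ldots,k$.

The move of $v_i$ reduces its gap with a neighbor $j$ by at most $T_i(\mathbf m_i\cdot\mathbf n_{v_ij})_+$. All the sets $A_k+w(t)$ therefore lie in a single polytope $K(-\alpha)$ with $\sum_bf_b\alpha_b=\sum_iT_iF_i$, where
\begin{equation}
\label{F}
F_i=\sum_{j}f_{\{v_i,j\}}\,(\mathbf m_i\cdot\mathbf n_{v_ij})_+
\end{equation}
and $j$ runs over the neighbors of $v_i$.

The $i$th gap of the path changes by $t_i-t_{i-1}\mathbf m_{i-1}\cdot\mathbf m_i$, where $t_0=0$. This linear map of $t$ is triangular with unit diagonal. Hence, for any point $u$, the values of $t$ with $u-w(t)\in A_k$ fill a volume at most $\gamma^k$. Integrating over $u$ and $t$, and using Eq.~\eqref{BM}, we get
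\begin{equation}
|A_k|\prod_iT_i\leq\gamma^kV(-\alpha)\leq\gamma^kV(0)\,e^{\sum_iT_iF_i}.
\end{equation}
Optimizing over each $T_i$ yields
\begin{equation}
\label{open}
\Pr[\text{the path is open}]\leq\prod_{i=1}^k(e\gamma F_i).
\end{equation}
This has the product form that a tree ansatz postulates, but it is an inequality valid for any jammed packing, whatever its loops and correlations.

We apply these bounds to the face-centered cubic (fcc) crystal of $N=4q^3$ spheres in a cubic box, with $q\geq3$. Its symmetry group acts transitively on the $6N$ contacts. We may average Eq.~\eqref{BM} geometrically over this group, so that
\begin{equation}
f_b=f=\frac{\nu}{6N}=\frac12\Big(1-\frac1N\Big).
\end{equation}
Among the twelve neighbors of $v_i$, the positive values of $\mathbf m_i\cdot\mathbf n_{v_ij}$ are $1$, which occurs once, and $1/2$, which occurs four times. Thus $F_i=3f\leq3/2$. At most $12\cdot11^{k-1}$ self-avoiding paths of $k$ steps start at a given sphere, and Eq.~\eqref{open} gives, for every $N$,
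\begin{equation}
\label{sub}
\Pr[\text{one of them is open}]\leq\frac{12}{11}\Big(\frac{\gamma}{\gamma_-}\Big)^k,
\quad \gamma_-=\frac{2}{33e}.
\end{equation}

For the opposite bound we use a Peierls argument in a $(111)$ plane, whose contacts form a triangular lattice. Let $H_r$ be the hexagon of lattice radius $r$ about a given site, and let $R=\lfloor q/2\rfloor$, so that $H_R$ does not wrap around the box. If no open path joins $H_r$ to the boundary of $H_R$, then $H_r$ is surrounded by a polygon of the dual honeycomb lattice that crosses only closed contacts.

Such a polygon has length $k\geq r$. The number of possible polygons of length $k$ is at most $Ckc_k$, where $c_k$ counts the self-avoiding walks on the honeycomb lattice. Duminil-Copin and Smirnov\cite{DCS2012} proved that $c_k^{1/k}\to(2+\sqrt2)^{1/2}$. By Eq.~\eqref{closed}, the probability of finding a polygon is at most $C\sum_{k\geq r}kc_ke^{-f\gamma k}$. Suppose that
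\begin{equation}
\label{super}
\gamma>\gamma_+=\ln(2+\sqrt2).
\end{equation}
Then we can fix $r=r(\gamma)$ so that this bound is below $1/2$ for all large $N$. By translation invariance, a given sphere is connected to a distance $qa/4$ with probability at least $1/(2|H_r|)$, uniformly in large $N$. Together with Eq.~\eqref{sub}, this proves our second result.

\emph{In the fcc crystal, with $s\to0$ taken before $N\to\infty$, the connectivity decays exponentially for $\delta/s<\gamma_-$. For $\delta/s>\gamma_+$, a given sphere belongs to a cluster of diameter comparable to the box with probability bounded away from zero. In this sense
\begin{equation}
\label{main2}
0.022<\frac{2}{33e}\leq\frac{\delta_c}{s}\leq\ln(2+\sqrt2)<1.23 .
\end{equation}}

Here $s/D=(\phi_{\rm cp}/\phi)^{1/3}-1$ with $\phi_{\rm cp}=\pi/\sqrt{18}$. In the same limits the free-volume law\cite{Salsburg1962} gives $\beta P/\rho\sim D/s$, so Eq.~\eqref{main2} bounds $(\beta P/\rho)\,\delta_c/D$. The value predicted by Eq.~\eqref{tree}, $1/(3I)\simeq0.21$, lies inside this interval.

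The agreement is not due to a treelike structure. In Appendix~\ref{appc} we show that a given triangle of contacts is open with probability at least
\begin{equation}
\label{triangle}
\frac12\Big(\frac{\varepsilon}{65e}\Big)^{33},\qquad\varepsilon=\min\Big(\frac\gamma2,\frac15\Big).
\end{equation}
Of the $132$ ordered pairs of neighbors of a sphere, $48$ are in contact with each other. The clustering coefficient, which is the probability that two spheres connected to a third are connected to each other, is therefore at least $4/11$ times the quantity~\eqref{triangle}. The bound is crude, but it is independent of $N$ and positive throughout the interval~\eqref{main2}. The residual clustering observed in the dense fluid in Ref.~\onlinecite{Grimaldi2017} thus has a counterpart that survives even as $\delta_c/D\to0$.

\section{Conclusions}
\label{sec:concl}

We have bounded the percolation threshold of hard spheres without approximating their correlations or neglecting loops. In every equilibrium state $\delta_c$ is at least an inverse power of the pressure, which improves exponentially on the comparison with the ideal gas. In the close-packed limit of the crystal, $\delta_c$ is inversely proportional to the pressure up to explicit constants. There the reason is convexity: the mean contact forces bound the probabilities of both open paths and closed barriers.

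Two gaps remain. Equation~\eqref{main1} holds in the infinite system, but its exponent, which is $8$ in three dimensions, is probably not optimal, and its constant is too small to compete with Eq.~\eqref{tree} as a numerical estimate in the fluid. Equation~\eqref{main2} has the sharp exponent, but we have not shown that its two limits can be exchanged. We point out finally that Eqs.~\eqref{closed} and \eqref{open} apply also to disordered jammed packings, where they bound the connectivity in terms of the force network alone.

\appendix

\section{Proof of Eq.~\eqref{step}}
\label{appa}

We use the following consequence of the definition~\eqref{weight}. For any measurable $G\geq0$,
\begin{multline}
\label{mecke}
\int W(dY)\sum_{S\subset Y,\ |S|=m}G(S,Y\setminus S)\\
=\frac{z^m}{m!}\int_{U^m}d\mathbf x_1\cdots d\mathbf x_m\int W(dX')\,G(\{\mathbf x_i\},X').
\end{multline}
Let $\mathcal A$ be the set of admissible configurations satisfying the event in Eq.~\eqref{step}. Let $\kappa$ bound the number of points with mutual distances at least $1/2$ in a ball of radius $4$, and put
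\begin{equation}
t=\frac{\eta}{12dL},\qquad m=\lceil M'/\kappa\rceil .
\end{equation}
We take $C_1\geq48d$, so that $\eta'\leq t/4$. In this appendix $c$ and $C$ do not depend on $C_1$.

Define $\mathcal B$ as the set of configurations $Y$ in $U$ that satisfy, together with the boundary condition, the following three requirements:

(i) all distances between centers are at least $1-t$;

(ii) every pair at distance less than $1$ lies in $B_{r+2}$;

(iii) $n(\eta/2,r+L-1)\leq M$.

\noindent We compare $W(\mathcal A)$ with $W(\mathcal B)$, and then $W(\mathcal B)$ with $\Xi$.

\emph{Creating overlaps.} For $X\in\mathcal A$, call $S\subset X$ eligible if it consists of $m$ centers in $B_r$ that are $\eta'$-tight and have mutual distances at least $4$. Greedy selection shows that an eligible set exists. Let $X'=X\setminus S$. Each $\mathbf x\in S$ has a partner $\mathbf x'\in X'$ within distance $1+\eta'$.

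Let $O(\mathbf x,X')$ be the set of points that are within $t$ of $\mathbf x$ and at distance less than $1$ from some center of $X'$. It contains the ball of radius $t/8$ about the point reached by moving $\mathbf x$ a distance $t/2$ toward $\mathbf x'$. Hence $|O(\mathbf x,X')|\geq ct^d$.

Replace each $\mathbf x_i\in S$ by a point $\mathbf y_i\in O(\mathbf x_i,X')$. The resulting configuration $Y$ satisfies (i) and (ii). It also satisfies (iii), because $2t\leq\eta/2$, so an $\eta/2$-tight center of $Y$ comes from an $\eta$-tight center of $X$. All the $\mathbf y_i$ take part in overlaps, and at most $(1+\kappa)m$ centers of $Y$ do so.

Now consider
\begin{equation}
\Gamma=\frac{z^m}{m!}\int W(dX')\int\prod_{i=1}^m d\mathbf x_i\,d\mathbf y_i\ \chi ,
\end{equation}
where $\chi$ is the indicator that $X'\cup\{\mathbf x_i\}\in\mathcal A$, that $\{\mathbf x_i\}$ is eligible, and that $\mathbf y_i\in O(\mathbf x_i,X')$ for all $i$. Integrating first over the $\mathbf y_i$ and using Eq.~\eqref{mecke} gives $\Gamma\geq(ct^d)^mW(\mathcal A)$.

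If instead $X'$ and the $\mathbf y_i$ are fixed, each $\mathbf x_i$ must lie within $t$ of $\mathbf y_i$ and in one of at most $\kappa$ spherical shells of radii $1$ and $1+\eta'$. The volume available to it is at most $C\eta't^{d-1}$. Given $Y$, there are at most $2^{(1+\kappa)m}$ choices for the subset $\{\mathbf y_i\}$. Equation~\eqref{mecke} then gives $\Gamma\leq(C\eta't^{d-1})^m2^{(1+\kappa)m}W(\mathcal B)$. Since $\eta'/t=12d/C_1$, for large $C_1$ we obtain
\begin{equation}
\label{gain}
W(\mathcal A)\leq e^{-m}W(\mathcal B).
\end{equation}

\emph{Removing overlaps.} Consider the radii $\sigma=r+L/4+i\eta$, with $i=0,1,\ldots$, that do not exceed $r+3L/4$. Their number lies between $L/(2\eta)$ and $L/\eta$. Each satisfies $r+4\leq\sigma\leq r+L-1$ and $t\sigma\leq\eta/4$.

For $Y\in\mathcal B$, let $Q_\sigma$ consist of all centers in the thin shell $(1-t)\sigma\leq|\mathbf y|<\sigma$, together with the $\eta/2$-tight centers in the thick shell $\sigma-2\leq|\mathbf y|<\sigma$. The thin shells are disjoint, and $Y$ has at most $CL^d$ centers by (i). Any center lies in at most $3/\eta$ thick shells. By (iii), therefore, $\sum_\sigma|Q_\sigma|\leq CL^d+3M/\eta$. Since $M\geq\max(L,\eta L^d)$, some $\sigma$ has $|Q_\sigma|\leq k$, where $k\leq CM/L$ is an integer independent of $Y$.

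Delete $Q_\sigma$, and multiply the positions of the remaining centers in $B_\sigma$ by $1/(1-t)$. These centers stay in $B_\sigma$ and move by less than $t\sigma\leq\eta/4$. The result is admissible, as we check for the three types of pairs. Two inner centers end at distance at least $1$ by (i). Two outer centers do not move, and they do not overlap by (ii). An inner and an outer center were more than $1+\eta/2$ apart, because the inner one either lay in $B_{\sigma-2}$ or was not $\eta/2$-tight.

For fixed $\sigma$, the dilation is a bijection from $U$ minus the thin shell onto $U$, with Jacobian at least $1$. The configurations that avoid the thin shell and have an admissible image thus have total weight at most $\Xi$. Every $Y\in\mathcal B$ is obtained from one of them, for some $\sigma$, by adding at most $k$ centers. Equation~\eqref{mecke} gives
\begin{align}
\label{cost}
W(\mathcal B)&\leq\frac L\eta\sum_{i=0}^k\frac{(z|U|)^i}{i!}\,\Xi\nonumber\\
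&\leq\frac L\eta(1+z|U|)^k\,\Xi\leq e^{C\ell M/L}\,\Xi .
\end{align}
Combining Eqs.~\eqref{gain} and \eqref{cost}, we find
\begin{equation}
\Pr\nolimits_U(\mathcal A)\leq\exp(-M'/\kappa+C\ell M/L).
\end{equation}
This proves Eq.~\eqref{step} once $C_1\geq2\kappa\max(C,1)$.

\section{The limiting polytope}
\label{appb}

Fix a jammed packing and hold one sphere in place. The constants in this appendix may depend on the packing, and the equilibrium measure is restricted to its neighborhood $s|u|\leq\varepsilon_0$, with $\varepsilon_0$ small and fixed. There the pairs that are not contacts remain well separated, and the gap at a contact is $s\,h_b(u)+O(s^2|u|^2)$.

Jamming and compactness of the unit sphere imply $\min_b[h_b(u)-1]\leq-c|u|$. An admissible $u$ must thus satisfy $1-c|u|+Cs|u|^2\geq0$, which forces $|u|\leq2/c$ when $C\varepsilon_0\leq c/2$. For small $s$ the spheres are therefore trapped in this neighborhood. The indicator of the admissible set converges almost everywhere to that of $K(0)$. By dominated convergence, the law of $u$ tends to the uniform law on $K(0)$, and the probabilities of all connection patterns converge.

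The fcc packing is jammed in this sense. The twelve contact vectors at each site add up to zero, so $\sum_b\mathbf n_{ij}\cdot(\mathbf u_j-\mathbf u_i)=0$. If all terms are nonnegative, they all vanish. Each tetrahedron and each octahedron of the lattice then moves rigidly to first order. These cells are joined along triangular faces, so the whole lattice moves rigidly, and periodicity leaves only a translation.

\section{Proof of Eq.~\eqref{triangle}}
\label{appc}

Let $h$ be the vector of the $33$ gaps that involve at least one sphere of the triangle. Each has mean $1$, because $h_b-1$ sums to zero over the lattice translates of $b$. As a linear image of the uniform law on a convex set, $h$ has a log-concave density $\psi$ on an affine space of dimension $m\leq33$.\cite{Gardner2002}

Fradelizi's inequality\cite{Fradelizi1997} states that a log-concave density in dimension $m$ is at least $e^{-m}\sup\psi$ at its mean, which here is $\mathbf 1=(1,\ldots,1)$. For $0<\theta<1$, log-concavity then gives $\psi(\mathbf 1+\theta(h-\mathbf 1))\geq e^{-m}\psi(h)$.

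By Markov's inequality, all $33$ gaps lie in $[0,66]$ with probability at least $1/2$. Contract this set toward $\mathbf 1$ by the factor $\theta=\varepsilon/65$. It follows that all the gaps lie within $\varepsilon$ of $1$ with probability at least $(\theta/e)^{33}/2$.

On this event, move the three spheres toward the center of their triangle by $(1-\varepsilon)/\sqrt3$. The three gaps between them decrease by $1-\varepsilon$ and end in $[0,2\varepsilon]\subset[0,\gamma]$. The other thirty gaps remain at least $4/5-1/\sqrt3>0$, and no further gap changes. This shift preserves volume and maps the event into the part of $K(0)$ where the triangle is open, which proves Eq.~\eqref{triangle}.

\end{document}
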